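\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\connects}{\overset{\ex_\ell}{\longleftrightarrow}}

\title{A short proof of the chemical distance bound\\ for supercritical planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a smooth stationary Gaussian field on the plane, such as the Bargmann-Fock field, and let $\ell>0$. A theorem of Vernotte says that, with high probability, two distant points which are connected in $\{f\geq-\ell\}$ are joined in this set by a path whose length exceeds their distance by at most a polylogarithmic factor. We give a short proof, which also improves the error probability. It rests on one observation: almost every horizontal or vertical line meets a shortest path at most once in each interval that the excursion set cuts on this line. No discretized field, Kac-Rice formula or description of the boundary of a cluster is needed.
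\end{abstract}

\tableofcontents

\section{Introduction}

The question studied here comes from Bernoulli percolation. Keep each edge of $\Z^2$ independently with probability $p$. By Kesten's theorem \cite{Kes80}, the resulting graph has an infinite cluster exactly when $p>1/2$. Its graph distance $d_{\mathrm{chem}}$ is known as the \textit{chemical distance}, and in this phase it is comparable to the Euclidean one.

\begin{theorem}[Antal and Pisztora \cite{AP96}]
For $p>1/2$ there are $c,C,K>0$ such that, for every $x\in\Z^2$,
\[
\Proba{0\longleftrightarrow x\text{ and }d_{\mathrm{chem}}(0,x)>K\|x\|}\leq Ce^{-c\|x\|}.
\]
\end{theorem}

For excursion sets of a continuous field there is an extra difficulty, since a path confined to a unit square can be arbitrarily long. Vernotte \cite{Ver23} obtained an analogue of this theorem for smooth planar Gaussian fields. Our purpose is to give a simpler proof of his result.

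\subsection{Notations and main result}

Let $W$ be a white noise on $\R^2$ and let $f=q\star W$. This is a centered stationary Gaussian field with covariance $q\star q$. We work throughout under the hypotheses of \cite{Ver23}.

\begin{assumption}\label{a:q}
There are an integer $m\geq3$ and a real number $\beta>2$ such that:
\begin{itemize}
\item $q$ is radial, non-negative and not identically zero;
\item $q\in\mathcal C^m(\R^2)$, and $\partial^\alpha q\in L^2(\R^2)$ whenever $|\alpha|\leq m$;
\item $\max\{q(x),\|\nabla q(x)\|\}\leq C\|x\|^{-\beta}$ for some $C>0$ and all $x\neq0$.
\end{itemize}
\end{assumption}

The paper \cite{Ver23} also requires the support of the spectral measure to contain an open set, which is automatic here because $q\in L^1$. The Bargmann-Fock field, for which $q(x)=\sqrt{2/\pi}\,e^{-\|x\|^2}$, satisfies the assumption for all $m$ and $\beta$.

\begin{definition}
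For $s\in\R$, the \textit{excursion set} is $\ex_s=\{z\in\R^2\mid f(z)\geq-s\}$. We write $y\connects z$ when $y$ and $z$ lie in the same connected component of $\ex_\ell$. The \textit{chemical distance} $d_s(y,z)$ is the infimum of the lengths of the rectifiable paths from $y$ to $z$ in $\ex_s$, with $\inf\emptyset=\infty$.
\end{definition}

The critical level is $0$ (see \cite{RV20}, \cite{MV20}, \cite{Sev22}), so the supercritical phase is $\ell>0$. Set
\[
p_*=\frac{m(m+1)}2-1,
\]
and note that $p_*>m$ because $m\geq 3$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{a:q}, let $\ell>0$ and $1\leq p<p_*$. There is $C>0$ such that, for $\|x\|>3$,
\begin{equation}\label{eq:main}
\Proba{0\connects x\text{ and }d_\ell(0,x)>C\|x\|\log^{3/2}\|x\|}\leq C\|x\|^{-p}.
\end{equation}
In particular, for every $\delta>0$ there is $C'>0$ such that, for $\|x\|>3$,
\begin{equation}\label{eq:vernotte}
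\Proba{0\connects x\text{ and }d_\ell(0,x)>\|x\|\log^{\frac32+\delta}\|x\|}\leq C'\,\frac{\log^{\frac{m-1}2}\|x\|}{\|x\|^m}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:vernotte} is the main theorem of \cite{Ver23}, as stated there. The proof in the arXiv version uses a moment of order $m-1$, and so gives $\|x\|^{m-1}$ in the denominator. We obtain the stated exponent $m$.
\end{remark}

We will use three standard properties of $f$. They come from the fact that $f$ has a spectral density $\rho^2$, proportional to $|\hat q|^2$, with $\int(1+\|\xi\|)^{2m}\rho^2(\xi)\,d\xi<\infty$.

\begin{itemize}
\item[(F1)] \textit{Almost surely $f$ is $\mathcal C^{m-1}$. For $0<\theta<1$, the $\theta$-H\"older seminorm of $t\mapsto\partial_1^{m-1}f(t,0)$ on $[0,1]$ has finite moments of all orders.} Indeed, an increment of this Gaussian process over a time $h$ has variance at most $h^2\int\|\xi\|^{2m}\rho^2$, so Kolmogorov's criterion \cite[Theorem I.2.1]{RY99} applies.

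\item[(F2)] \textit{The vector $(\partial^\alpha f(0))_{|\alpha|\leq m-1}$ has a bounded density.} Indeed, a non-trivial linear combination of its entries has variance $\int|P|^2\rho^2>0$, where $P$ is a non-zero polynomial.

\item[(F3)] \textit{For fixed $\ell$, almost surely, any two points in the same component of $\ex_\ell$ are joined by a rectifiable path in $\ex_\ell$.} Indeed, Bulinskaya's lemma \cite[Lemma 11.2.10]{AT07} says that a $\mathcal C^1$ random map $\R^2\to\R^3$ with uniformly bounded one-point densities almost surely omits any given value. Applied to $(f,\nabla f)$, it shows that $-\ell$ is a regular value of $f$. Hence $\ex_\ell$ is a $\mathcal C^1$ surface with boundary.
\end{itemize}

Unless otherwise stated, constants depend only on $q$, $m$, $\ell$ and $p$. Rectangles are closed and have sides parallel to the axes.

\subsection{Comments on Theorem \ref{thm:main} and strategy of the proof}

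We keep the outline of \cite{Ver23}. In Section \ref{sec:global}, crossings at the harder level $\ell/2$ reroute a path from $0$ to $x$ through a rectangle of width of order $\log\|x\|$. It then remains to bound the length of a long middle piece and of two end pieces.

In \cite{Ver23} these are two separate problems. The middle piece is handled with a discretized field, which calls for its own crossing and approximation estimates. The end pieces are handled by analyzing the Jordan curves that bound a cluster, and then invoking the moment theorems of \cite{GS23}, \cite{AL23} for the length of level sets. Later papers use renormalization. The paper \cite{Ver25} treats all dimensions for $q\in\mathcal C^{10}$, with a smaller power of the logarithm in the plane but an unspecified polynomial error. The paper \cite{Ver26} proves a linear bound for a related non-Gaussian field, with error $\|x\|^{-1+\varepsilon}$. Neither gives the rate in \eqref{eq:vernotte}.

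Here one inequality, Lemma \ref{lem:slice}, treats all three pieces. It bounds the chemical distance in a rectangle by the number of solutions of $f=-s$ on horizontal and vertical lines. For the middle piece we may average over $s\in[\ell/2,\ell]$, which turns this count into an integral of the gradient of $f$. For the end pieces the level is fixed, and we bound the count by Rolle's theorem. Both steps are in Section \ref{sec:control}. Section \ref{sec:proof} assembles them and ends with the proof of the lemma.

These tools have a history. Lemma \ref{lem:slice} is an estimate of Cauchy-Crofton type, and such estimates are a classical way of bounding geodesic diameters in real algebraic geometry \cite{YC04}, \cite{DK06}. The average over levels is a form of the coarea formula. The use of Rolle's theorem goes back to Nualart and Wschebor \cite{NW91}, and it is combined with Crofton's formula in \cite{AAGL19}, \cite{AADLM19}. Our Lemma \ref{lem:zeros} is the argument of \cite[Theorem 2.1]{AADLM19}, with a H\"older seminorm in place of the last derivative. Our contribution is to reduce the whole length estimate to these one-dimensional counts.

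\section{Construction of the global structure}\label{sec:global}

This section contains the only input from percolation theory, which is the same as in \cite{Ver23}.

\subsection{Crossing events}

A rectangle is \textit{crossed at level $s$} if its intersection with $\ex_s$ contains a polygonal path joining its two short sides.

\begin{theorem}[\cite{MV20}, \cite{Sev22}]\label{thm:cross}
For $s>0$ there are $c,C>0$, depending on $s$ and $q$, such that for all $R\geq1$ a given $4R\times R$ or $R\times4R$ rectangle is crossed at level $s$ with probability at least $1-Ce^{-cR}$.
\end{theorem}

\begin{remark}
This estimate is due to Muirhead and Vanneuville. A reference whose hypotheses are implied by Assumption \ref{a:q} is \cite[Theorem 1.2 and Remark 1.3]{Sev22}: for $s>0$ and $R\geq2$, the set $\{f\geq s/2\}$ contains a path from $[-1,1]^2$ to the complement of $[-R,R]^2$ with probability at most $e^{-cR}$.

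The form above follows by duality. Cut the rectangle into closed cells on which $f$ varies by less than $s/2$. Either the cells contained in $\ex_s$ connect the short sides, or the other cells, which lie in $\{-f\geq s/2\}$, connect the long sides. Since $-f$ has the law of $f$, a union bound along a long side shows that the second case has probability at most $CRe^{-cR/2}$.
\end{remark}

\subsection{The global structure}

Let $R\geq1$ be an integer, and let $x=(r,0)$ with $r>2R$. Put $n=\lceil r\rceil$ and, for $0\leq i\leq n$,
\[
z_i=\frac in\,x,\qquad B_i=z_i+[-2R,2R]^2,\qquad H=[-2R,r+2R]\times[-2R,2R].
\]
The \textit{frame} of $B_i$ consists of the four rectangles of dimensions $4R$ and $R$ that lie in $B_i$ along its sides. Let $\mathcal G$ be the event that all the rectangles of all these frames are crossed at level $\ell/2$. By Theorem \ref{thm:cross},
\begin{equation}\label{eq:G}
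\Proba{\mathcal G^c}\leq Cre^{-cR}.
\end{equation}

\begin{lemma}\label{lem:global}
Suppose that $\mathcal G$ occurs and that $\ex_\ell$ contains a rectifiable path from $0$ to $x$. Then there are points $y,y'$ and rectifiable paths from $0$ to $y$ in $\ex_\ell\cap B_0$, from $y$ to $y'$ in $\ex_{\ell/2}\cap H$, and from $y'$ to $x$ in $\ex_\ell\cap B_n$.
\end{lemma}

\begin{proof}
We use repeatedly that, in a rectangle, a left-right path meets a top-bottom path. Choose a crossing of each rectangle of each frame, and let $\Sigma\subset\ex_{\ell/2}\cap H$ be their union. Adjacent crossings of a frame meet in a corner square. Since $\|z_{i+1}-z_i\|\leq1$, the right crossing of $B_i$ also meets the top crossing of $B_{i+1}$, in the square $z_i+[R,2R]^2$. So $\Sigma$ is a connected finite union of segments.

Follow the given path from $0$ until it first hits $\partial B_0$, say on the right side. After its last visit to the line $\{R\}\times\R$, this portion traverses the right rectangle of the frame from left to right. It therefore meets $\Sigma$ at some point $y$. The same argument from $x$ gives $y'\in\Sigma$, and we join $y$ to $y'$ inside $\Sigma$.
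\end{proof}

\section{Control of the chemical distance in a rectangle}\label{sec:control}

We now state the deterministic inequality and derive from it one bound for the middle piece and one for the end pieces. We need Banach's formula \cite{Ban25}: for a Lipschitz function $g:[a,b]\to\R$,
\begin{equation}\label{eq:banach}
\int_a^b|g'(t)|\,dt=\int_\R\#g^{-1}(u)\,du.
\end{equation}

\subsection{A deterministic argument}

\begin{definition}
For a segment $I$, let $N_s(I)=\#\{z\in I\mid f(z)=-s\}$. For a rectangle $Q=J_1\times J_2$, let
\[
V_s(Q)=\int_{J_1}\bigl(1+N_s(\{u\}\times J_2)\bigr)\,du+\int_{J_2}\bigl(1+N_s(J_1\times\{u\})\bigr)\,du.
\]
\end{definition}

The integrands are jointly measurable in $(f,s,u)$, as one sees by counting the half-open dyadic subsegments that meet $\{f=-s\}$ and passing to the limit.

\begin{lemma}\label{lem:slice}
If $y$ and $z$ are joined by a rectifiable path in $\ex_s\cap Q$, then $d_s(y,z)\leq V_s(Q)$.
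\end{lemma}

The proof uses only the continuity of $f$ and is given at the end of Section \ref{sec:proof}.

\subsection{Control along the global structure}

Write $G=|\partial_1f|+|\partial_2f|$, and let $A(Q)=|Q|^{-1}\int_QG$ be its average over $Q$.

\begin{proposition}\label{prop:middle}
If $y$ and $z$ are joined by a rectifiable path in $\ex_{\ell/2}\cap Q$, where $Q=J_1\times J_2$, then
\begin{equation}\label{eq:middle}
d_\ell(y,z)\leq|J_1|+|J_2|+\frac2\ell\,|Q|\,A(Q).
\end{equation}
Moreover, there are $c,C>0$ such that $\Proba{A(Q)>t}\leq Ce^{-ct^2}$ for all $Q$ and all $t>0$.
\end{proposition}

\begin{proof}
For $s\in[\ell/2,\ell]$ we have $\ex_{\ell/2}\subset\ex_s\subset\ex_\ell$, so Lemma \ref{lem:slice} gives $d_\ell(y,z)\leq d_s(y,z)\leq V_s(Q)$. Average this over $s\in[\ell/2,\ell]$. By \eqref{eq:banach}, $\int_\R N_s(I)\,ds$ equals $\int_I|\partial_1f|$ if $I$ is horizontal and $\int_I|\partial_2f|$ if $I$ is vertical. Fubini's theorem then gives \eqref{eq:middle}.

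Choose $c>0$ such that $\E[e^{cG(0)^2}]<\infty$. By Jensen's inequality and stationarity, $\E[e^{cA(Q)^2}]\leq\E[e^{cG(0)^2}]$, and the tail bound follows from Markov's inequality.
\end{proof}

\subsection{Control around a point}

\begin{lemma}\label{lem:zeros}
The variable $N=N_\ell([0,1]\times\{0\})$ satisfies $\E[N^p]<\infty$ for every $1\leq p<p_*$.
\end{lemma}

\begin{proof}
Let $g(t)=f(t,0)+\ell$. Fix $0<\varepsilon<1$, and let $M$ be the $(1-\varepsilon)$-H\"older seminorm of $g^{(m-1)}$ on $[0,1]$. Cut $[0,1]$ into $k$ intervals of length $h=1/k$.

Suppose that $N\geq mk$ and $M\leq k^\varepsilon$. One of the intervals, say $J=[t,t+h]$, contains $m$ zeros of $g$. By Rolle's theorem, each of $g,g',\dots,g^{(m-1)}$ vanishes somewhere in $J$. Hence $|g^{(m-1)}|\leq Mh^{1-\varepsilon}\leq h^{1-2\varepsilon}$ on $J$, and successive integrations give
\[
|g^{(j)}(t)|\leq h^{m-j-2\varepsilon}\qquad\text{for }0\leq j\leq m-1.
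\]
By (F2) and stationarity, for each of the $k$ possible values of $t$ these inequalities hold together with probability at most $Ch^{m(m+1)/2-2m\varepsilon}$. Since $M$ has all its moments by (F1),
\[
\Proba{N\geq mk}\leq\Proba{M>k^\varepsilon}+Ck^{-p_*+2m\varepsilon}\leq C_\varepsilon k^{-p_*+2m\varepsilon}.
\]
It suffices to take $\varepsilon$ so small that $p<p_*-2m\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:ends}
For $1\leq p<p_*$ there is $C>0$ such that $\|V_\ell(B)\|_{L^p}\leq CR^2$ for every integer $R\geq1$ and every square $B$ of side $4R$.
\end{proposition}

\begin{proof}
Each segment in the definition of $V_\ell(B)$ is a union of $4R$ unit segments. By stationarity and isotropy, the count on each of these has the law of $N$. Minkowski's inequality gives $\|V_\ell(B)\|_{L^p}\leq8R\,(1+4R\|N\|_{L^p})$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

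\begin{proof}[Proof of Theorem \ref{thm:main}]
By isotropy we take $x=(r,0)$. Both inequalities are trivial for bounded $r$ after enlarging the constants, so we assume that $r$ is large. Let $R=\lceil K\log r\rceil$, with $K$ to be chosen, so that $4R\leq r$. Consider the event
\[
\mathcal A=\mathcal G\cap\{A(H)\leq\sqrt R\}\cap\{V_\ell(B_0)\leq r\}\cap\{V_\ell(B_n)\leq r\}.
\]
Fix $p'\in(p,p_*)$. By \eqref{eq:G}, Proposition \ref{prop:middle}, and Proposition \ref{prop:ends} with Markov's inequality,
\[
\Proba{\mathcal A^c}\leq Cre^{-cR}+Ce^{-cR}+C\,(R^2/r)^{p'}.
\]
With $K=(p+1)/c$, this is at most a constant times $r^{-p}$.

Suppose that $\mathcal A$ occurs and that $0\connects x$. By (F3), outside a null event Lemma \ref{lem:global} provides points $y$ and $y'$. Apply Lemma \ref{lem:slice} to the two end pieces and \eqref{eq:middle} to the middle piece. The side lengths of $H$ add up to $r+8R\leq3r$, and $|H|\leq8rR$. Therefore
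\[
d_\ell(0,x)\leq V_\ell(B_0)+d_\ell(y,y')+V_\ell(B_n)\leq5r+\frac{16}{\ell}\,rR^{3/2}\leq Cr\log^{3/2}r.
\]
This proves \eqref{eq:main}. To get \eqref{eq:vernotte}, take $p=m<p_*$ and note that $\log^\delta r\geq C$ and $\log r\geq1$ for large $r$.
\end{proof}

We finish with the deterministic lemma.

\begin{proof}[Proof of Lemma \ref{lem:slice}]
The set $F=\ex_s\cap Q$ is compact, so by the Arzel\`a-Ascoli theorem there is a shortest path from $y$ to $z$ in $F$. Parametrize it by arc length as $\gamma=(\gamma_1,\gamma_2):[0,L]\to F$. By \eqref{eq:banach},
\begin{equation}\label{eq:length}
d_s(y,z)\leq L\leq\int_0^L\bigl(|\gamma_1'|+|\gamma_2'|\bigr)=\int_{J_1}\#\gamma_1^{-1}(u)\,du+\int_{J_2}\#\gamma_2^{-1}(u)\,du.
\end{equation}
These integrals are at most $2L$ in total, so $\gamma_1^{-1}(u)$ is finite for almost every $u\in J_1$. Fix such a $u$ and let $I=\{u\}\times J_2$.

The path $\gamma$ visits each component of $F\cap I$ at most once. Indeed, suppose that $t<t'$ and that $\gamma(t),\gamma(t')$ lie in the same component. The segment between them is then contained in $F$, so by minimality $\gamma$ runs along it during $[t,t']$. This gives $[t,t']\subset\gamma_1^{-1}(u)$, a contradiction.

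Each component of $F\cap I$ is a closed segment, possibly a point. By continuity, its upper end is either the upper end of $I$ or a point where $f=-s$. Hence $\#\gamma_1^{-1}(u)\leq1+N_s(I)$. The same holds for $\gamma_2$ and horizontal segments, so the right-hand side of \eqref{eq:length} is at most $V_s(Q)$.
\end{proof}

\end{document}
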